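\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\begin{document}
\title{HOW MUCH FLAVOURED CP VIOLATION IN LEPTOGENESIS?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest CP asymmetry that the lightest singlet neutrino of a hierarchical seesaw model can have in any lepton flavour, or combination of flavours, is determined exactly in terms of its mass and the light-neutrino mass matrix. In the electron flavour it is controlled by the masses measured in $\beta$ decay and neutrinoless double-$\beta$ decay. Bounds on the final baryon asymmetry are then proved for the density-matrix equations with arbitrary flavour-decoherence rates. Finally, the corrections for a finite hierarchy are bounded, and related in the supersymmetric seesaw model to slepton masses and charged-lepton flavour violation.
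\end{abstract}

\section{Caveat Lector}

This paper deals only with the decays of the lightest singlet neutrino $N_1$ in the type-I seesaw model, using the one-loop asymmetries away from resonance and the tree-level seesaw formula. Light-neutrino parameters are understood at the scale $M_1$, and their running is ignored when numbers are quoted. The statements about the final baryon asymmetry concern the standard kinetic equations written out in Section~6, which omit spectator processes and the heavier singlets. Within these limits, everything is derived analytically.

\section{Three Questions}

In his survey of the future of flavour physics~\cite{Ellis}, Ellis made two points about leptogenesis~\cite{FY}. The total decay asymmetry does not involve the neutrino mixing matrix, and can survive when the oscillation phase $\delta$ vanishes~\cite{ER}. It might nevertheless be calculated one day, by combining neutrino data with the renormalization of the slepton masses.

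That programme needs a complete set of slepton measurements~\cite{DI01,EHRS}, which we do not have. Moreover, we now know that the separate flavour asymmetries matter, and these do involve the mixing matrix~\cite{flavour}. So, exactly how large do neutrino data allow the flavour asymmetries to be, and is anything lost if the low-energy phases vanish? How much baryon asymmetry can they yield? What would partial information about sleptons add?

\section{Roadmap to the Decay Asymmetries}

Consider $n\ge2$ singlets with masses $M_1<M_2\le\dots\le M_n$. Let $h_k\in\mathbb C^3$ contain the Yukawa couplings of $N_k$ to the flavours $\alpha=e,\mu,\tau$. The light-neutrino mass matrix is
\begin{equation}
{\cal M}=v^2\sum_k\frac{h_kh_k^T}{M_k}=UDU^T,\qquad D={\rm diag}(m_1,m_2,m_3),
\label{seesaw}
\end{equation}
where $v=174$~GeV in the Standard Model (SM), and $v=174\sin\beta$~GeV in its minimal supersymmetric extension (MSSM). The lightest and heaviest of the $m_i$ are called $m_l$ and $m_h$. Only $m_l$ may vanish, and $m_{\rm atm}\equiv(m_h^2-m_l^2)^{1/2}\simeq0.050$~eV. We shall need
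\begin{equation}
\mu_\alpha\equiv\Big(\sum_im_i^2|U_{\alpha i}|^2\Big)^{1/2},\qquad
m_{\alpha\alpha}\equiv\Big|\sum_im_iU_{\alpha i}^2\Big|.
\end{equation}
For electrons these are the effective masses $m_\beta$ and $m_{\beta\beta}$ of $\beta$ decay and neutrinoless double-$\beta$ decay.

The singlet $N_1$ decays into the lepton state $a=h_1/|h_1|$, with branching ratios $P_\alpha=|a_\alpha|^2$ and washout mass $\tilde m=v^2|h_1|^2/M_1$. Its one-loop asymmetries~\cite{CRV,BDJM} form the Hermitian matrix
\begin{equation}
\epsilon=\frac i2\,(ab^\dagger-ba^\dagger),\qquad
b=\frac{3g}{16\pi}\sum_{k\ge2}h_k\left[\frac{\xi(r_k)}{\sqrt{r_k}}\,a^\dagger h_k+\frac{2\,h_k^\dagger a}{3(r_k-1)}\right],
\label{eps}
\end{equation}
where $r_k=M_k^2/M_1^2$ and
\begin{equation}
\xi(r)=\frac{2r}{3(r-1)}+\frac{V(r)}3 .
\label{xi}
\end{equation}
In the SM $g=1$ and $V=2r[(1+r)\ln(1+1/r)-1]$, whilst in the MSSM $g=2$ and $V=r\ln(1+1/r)$. Any real linear combination of asymmetries can be written as
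\begin{equation}
\epsilon_W\equiv\Tr(W\epsilon)=\im(a^\dagger Wb)
\end{equation}
with $W$ Hermitian. The total asymmetry corresponds to $W=1$, and the flavour asymmetry $\epsilon_\alpha$ to the projector $W=I_\alpha$ on that flavour. Adding a real multiple of $a$ to $b$ leaves $\epsilon$ unchanged.

The {\it hierarchical limit} is $M_k\to\infty$ at fixed $h_k/\sqrt{M_k}$ for $k\ge2$. By (\ref{seesaw}), we may then take
\begin{equation}
b=\kappa\,{\cal M}\bar a,\qquad \kappa\equiv\frac{3gM_1}{16\pi v^2},
\label{hier}
\end{equation}
where a bar denotes complex conjugation. Writing $a=U\bar x$ with $|x|=1$, we have
\begin{equation}
\epsilon_W=\kappa\,\im(x^TSx),\qquad S\equiv\tfrac12(\hat WD+D\hat W^T),\qquad \hat W\equiv U^\dagger WU.
\label{S}
\end{equation}
Our object is the {\it ceiling} $C_W$, the supremum of $|\epsilon_W|/\kappa$ over all hierarchical models with $n$ singlets and a given ${\cal M}$.

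\section{Milestones in Bounding Leptogenesis}

The closest earlier results are the following.

$\bullet$ For three singlets, Davidson and Ibarra~\cite{DI} showed that $|\Tr\epsilon|\le\kappa(m_h-m_l)$. This was refined at fixed $\tilde m$ in~\cite{Hambye}, and recently for two singlets in~\cite{Dutta}. With more singlets it weakens to $\kappa m_h$~\cite{many}. All these results concern $W=1$.

$\bullet$ For a single flavour, Abada {\it et al.}~\cite{Abada} found
\begin{equation}
|\epsilon_\alpha|\le\kappa\,m_h\sqrt{P_\alpha},
\label{old}
\end{equation}
which makes no use of the mixing angles or phases.

$\bullet$ Flavoured leptogenesis can succeed for any values of the low-energy phases~\cite{DGPR}.

$\bullet$ Blanchet and Di Bari~\cite{BD06} concluded from the fully decohered Boltzmann equations that flavour does not relax the lowest bound on $M_1$, though it may relax the bound at a given strong washout. The density-matrix equations have been scanned numerically for the smallest $M_1$ in~\cite{Granelli}.

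$\bullet$ For finite hierarchies, the bounds can be evaded by terms that grow with the couplings of the heavier singlets. These were estimated in~\cite{Hambye,BD08}, and the purely flavoured term was linked to non-unitary lepton mixing in~\cite{Antusch}.

The steps taken here are the exact ceiling (\ref{main}) for every $W$ and $n$, its closed forms (\ref{closed}), (\ref{degenerate}) and (\ref{universal}), the baryon-asymmetry bounds (\ref{B1})--(\ref{B3}), and the finite-hierarchy bounds (\ref{rem})--(\ref{lfv}). To my knowledge these are new.

\section{The Exact Ceiling}

The hierarchical limit is assumed in this section. We use two mathematical facts. The first is Takagi's factorization~\cite{HJ}: a complex symmetric matrix $A$ equals $Q\Sigma Q^T$, with $Q$ unitary and $\Sigma$ the diagonal matrix of its singular values. Hence $A$ is a sum of $j$ terms of the form $uu^T$ if and only if its rank is at most $j$, and
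\begin{equation}
\max_{|x|=1}\im(x^TAx)=\|A\|,
\label{takagi}
\end{equation}
the largest singular value. The second is Brickman's theorem~\cite{Brickman}: a pair of real quadratic forms maps the unit sphere of $\mathbb R^d$, $d\ge3$, onto a convex subset of the plane.

\subsection{Which Decays Are Allowed?}

A pair $(x,\tilde m)$ occurs in some model precisely when ${\cal M}-\tilde m\,aa^T$ can be supplied by the other $n-1$ singlets, i.e., when $D-\tilde m\,\bar x\bar x^T$ has rank at most $n-1$. There are three cases.

$\bullet$ {\it Case A:} $n\ge4$. There is no restriction.

$\bullet$ {\it Case B:} $n=3$ and $m_l=0$. The determinant is $-\tilde m\bar x_l^2$ times the two non-zero masses, so the only restriction is $x_l=0$.

$\bullet$ {\it Case C:} $n=3$ and $m_l>0$, or $n=2$. If $n=2$, then $m_l=0$ and $x_l=0$ as before. In either event the determinant on the massive states, $\det D\,(1-\tilde m\,\bar x^TD^{-1}\bar x)$, must vanish. The allowed vectors are therefore those with
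\begin{equation}
x^TD^{-1}x=1/\tilde m>0.
\label{constraint}
\end{equation}
This is the orthogonality condition of Casas and Ibarra~\cite{CI}, and it implies $\tilde m\ge m_l$.

From now on, in Cases B and C all mass-basis vectors and matrices are restricted to the massive states.

\subsection{Quo Usque $\epsilon_W$?}

The main result is that, for every Hermitian $W$,
\begin{equation}
C_W=\begin{cases}\ \|S\| & \text{in Cases A and B},\\[3pt]
\ \displaystyle\min_{\lambda\in\mathbb R}\|S-\lambda D^{-1}\| & \text{in Case C}.\end{cases}
\label{main}
\end{equation}
All the unknown high-energy angles and phases have been eliminated, leaving at worst a convex minimization in one real variable.

The first line follows at once from (\ref{S}) and (\ref{takagi}). For the second we use the convexity argument familiar from the S-lemma of optimization theory~\cite{PT}. Set
\[
X=\im(x^TD^{-1}x),\qquad Y=\im(x^TSx).
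\]
An allowed vector has $X=0$, so $|Y|=|Y-\lambda X|\le\|S-\lambda D^{-1}\|$ for every real $\lambda$. This proves the upper bound.

Conversely, let $x$ run over the whole unit sphere, which lies in $\mathbb R^4$ or $\mathbb R^6$. By Brickman's theorem the points $(X,Y)$ fill a compact convex set, whose upper boundary $Y=F(X)$ is concave. Since $X$ takes both signs, $F$ has a supporting line of finite slope $\lambda$ at $X=0$. Thus $Y-\lambda X\le F(0)$ on the sphere, and (\ref{takagi}) gives
\[
\|S-\lambda D^{-1}\|\le F(0).
\]
Take a vector $x_*$ with $X=0$ and $Y=F(0)$. Multiplying it by $i$ reverses the signs of both $x_*^TD^{-1}x_*$ and $Y$, so we may arrange that $x_*^TD^{-1}x_*\ge0$ with $|Y|=F(0)$. If this number is positive, $x_*$ is allowed. If it is zero, we note that the non-constant holomorphic function $x^TD^{-1}x$ is an open map, and so takes positive values arbitrarily close to $x_*$. After normalization these give allowed vectors tending to $x_*$, with $\tilde m\to\infty$. Hence $C_W\ge F(0)$, which completes the proof.

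Every smaller value of $|\epsilon_W|$ also occurs. Indeed, the allowed set is connected, being a sphere or the image of a complex quadric, and it contains the real mass eigenvectors, for which $\epsilon=0$.

As a check, take $W=1$ and $n=3$. Then (\ref{main}) is $\min_\lambda\max_i|m_i-\lambda/m_i|$. The minimum lies at $\lambda=m_lm_h$ and equals $m_h-m_l$, as in~\cite{DI}.

\subsection{Quo Usque $\epsilon_\alpha$?}

For a single flavour, put $p_i=\bar U_{\alpha i}$ and $q=D\bar p$, so that
\[
\epsilon_\alpha=\kappa\,\im[(p^Tx)(q^Tx)],\qquad |q|=\mu_\alpha,\qquad |p^\dagger q|=m_{\alpha\alpha}.
\]
For the corresponding unit vectors $\hat p$ and $\hat q$,
\[
2|\hat p^Tx|\,|\hat q^Tx|\le|\hat p^Tx|^2+|\hat q^Tx|^2\le1+|\hat p^\dagger\hat q|,
\]
the last expression being the larger eigenvalue of their Gram matrix. Both inequalities are saturated by $\bar x\propto\hat p+e^{i\theta}\hat q$ with $e^{i\theta}\hat p^\dagger\hat q\ge0$. Therefore $\|S\|=(|p|\,\mu_\alpha+m_{\alpha\alpha})/2$, and
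\begin{equation}
C_\alpha=\begin{cases}\ \frac12\,(\mu_\alpha+m_{\alpha\alpha}) & \text{in Case A},\\[3pt]
\ \frac12\,\big(\sqrt{1-|U_{\alpha l}|^2}\;\mu_\alpha+m_{\alpha\alpha}\big) & \text{in Case B}.\end{cases}
\label{closed}
\end{equation}
The first line is an upper bound in all three cases. In particular, for any number of singlets,
\begin{equation}
|\epsilon_e|\le\frac{3gM_1}{32\pi v^2}\,(m_\beta+m_{\beta\beta}).
\label{electron}
\end{equation}

Case C also has a closed form when the massive states share a common mass $m$. Then $S=m\,\re(pp^\dagger)$ is real and symmetric, and (\ref{main}) is half the spread of its eigenvalues. These are $(m|p|^2\pm m_{\alpha\alpha})/2$, together with a zero if $n=3$. Thus, in the degenerate limits,
\begin{equation}
C_\alpha=\tfrac14(m+m_{\alpha\alpha})\quad(n=3),\qquad\quad C_\alpha=\tfrac12\,m_{\alpha\alpha}\quad(n=2).
\label{degenerate}
\end{equation}

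If the branching ratio is specified, we separate the diagonal term in $\epsilon_\alpha=\kappa\,\im(\bar a_\alpha\sum_\beta{\cal M}_{\alpha\beta}\bar a_\beta)$ and apply the Cauchy--Schwarz inequality to the rest:
\begin{equation}
|\epsilon_\alpha|\le\kappa\Big[P_\alpha m_{\alpha\alpha}+\sqrt{P_\alpha(1-P_\alpha)(\mu_\alpha^2-m_{\alpha\alpha}^2)}\,\Big].
\label{fixedP}
\end{equation}
In Case A, where $a$ is free, this is attained for every $P_\alpha$. The right-hand side never exceeds $\kappa\mu_\alpha\sqrt{P_\alpha}$, so (\ref{fixedP}) implies (\ref{old}).\footnote{In~\cite{BD06}, (\ref{old}) is quoted with an extra factor $\max_j|U_{\alpha j}|$. That version does not hold in general. Take $n=3$, degenerate masses and a real $U$ with $U_{ej}^2=1/3$. The vector $\bar a=(e^{i\pi/4},e^{-i\pi/4},0)/\sqrt2$ is a limit of allowed ones, and gives $\epsilon_e=\kappa m/2>\kappa m/\sqrt6$ at $P_e=1/2$.}

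To see what these formulae mean, take $m_l=0$ and the oscillation parameters tabulated in~\cite{Granelli}.

$\bullet$ With three singlets and normal ordering, $m_\beta=8.8$~meV, $m_{\beta\beta}=1.5$ to 3.7~meV and $|p|=0.57$, so that $C_e=3.3$ to 4.4~meV. The bound (\ref{old}) allows 50~meV, or 28~meV if one adds the information that $P_e\le|p|^2$.

$\bullet$ With three singlets and inverted ordering, $m_\beta=49$~meV, and $C_e$ rises linearly from 33 to 48~meV as $m_{\beta\beta}$ goes from 18 to 48~meV.

$\bullet$ With two singlets and inverted ordering, neglecting the solar splitting, $C_e=m_{\beta\beta}/2$. In this model neutrinoless double-$\beta$ decay measures the ceiling directly.

\subsection{What R\^ole for $\delta$?}

In Cases A and B, {\it at fixed masses and mixing angles, each ceiling $C_\alpha$ reaches its maximum at a point with no low-energy CP violation at all.}

To see this, note that $m_{\alpha\alpha}\le\sum_im_i|U_{\alpha i}|^2$, with equality when $U$ is real. In the standard parametrization $|U_{\alpha3}|$ is independent of $\delta$, whilst $|U_{\alpha2}|^2$ is linear in $\cos\delta$. Since $m_2>m_1$, the three quantities $|p|$, $\mu_\alpha$ and $\sum_im_i|U_{\alpha i}|^2$ are all non-decreasing in $|U_{\alpha2}|^2$ at fixed $|U_{\alpha3}|$. Hence (\ref{closed}) is largest for $\delta=0$ or $\pi$ and vanishing Majorana phases. This sharpens the observation in~\cite{Ellis,ER} that an asymmetry is possible without $\delta$.

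\subsection{What if Only the Masses Are Used?}

For any $b$, let $b'=b-\re(a^\dagger b)\,a$. Then $b'=i\tau a+ce$, where $\tau=\Tr\epsilon$, $c\ge0$ and $e$ is a unit vector orthogonal to $a$. It follows that $\epsilon=\tau aa^\dagger+\frac{ic}2(ae^\dagger-ea^\dagger)$, whose eigenvalues are $\epsilon_+$, $-\epsilon_-$ and 0, with
\begin{equation}
\epsilon_\pm=\tfrac12\,(|b'|\pm\tau)\ge0 .
\label{eigen}
\end{equation}
As $W$ runs over $0\le W\le1$, the range of $\epsilon_W$ is $[-\epsilon_-,\epsilon_+]$. In the hierarchical limit,
\begin{equation}
\tau=\kappa\,\im(x^TDx),\qquad \epsilon_++\epsilon_-=|b'|\le\kappa|Dx|\le\kappa m_h .
\label{tracenorm}
\end{equation}
In Case C one can say more:
\begin{equation}
\sup\,\max(\epsilon_+,\epsilon_-)=\frac\kappa2\Big[m_h-m_l+\sqrt{m_h^2-m_hm_l+m_l^2}\,\Big],
\label{universal}
\end{equation}
where for $n=2$ one should read $m_l$, here and in the proof, as the smaller non-zero mass.

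Write $\Delta=m_h-m_l$, let $R$ be the square root in (\ref{universal}), and choose $\lambda=m_lm_h[1+\Delta/(2R)]$. Using $\im(x^TD^{-1}x)=0$ and $|Dx|\le(|Dx|^2+R^2)/(2R)$, we have
\[
|\im(x^TDx)|+|Dx|\le\frac R2+\sum_i|x_i|^2\max_\pm f_\pm(m_i),\qquad
f_\pm(m)\equiv\pm\Big(m-\frac\lambda m\Big)+\frac{m^2}{2R}.
\]
Substitution gives $f_+(m_h)=f_-(m_l)=\Delta+R/2$. Also $f_-(m_h)\le f_+(m_h)$, because $m_h-\lambda/m_h=\Delta[1-m_l/(2R)]$ and $R\ge m_l$. Since $f_+$ is increasing and $f_-$ is convex, both are at most $\Delta+R/2$ on $[m_l,m_h]$. The left-hand side is therefore at most $\Delta+R$, which is the required upper bound.

For equality, take $x_h^2=im_h/(m_h+m_l)$ and $x_l^2=-im_l/(m_h+m_l)$, with no other component. Then $x^TDx=i\Delta$ and $|b'|=\kappa|Dx|=\kappa R$. Since $x^TD^{-1}x=0$, this vector is a limit of allowed ones, as in Section~5.2.

For a suitable $U$ the extremal eigenvector of $\epsilon$ is a flavour state. Hence (\ref{universal}) is the best bound on $|\epsilon_\alpha|$ that depends only on the masses, and is the flavoured counterpart of the Davidson--Ibarra bound. It falls from $\kappa m_h$ for hierarchical masses to $\kappa m_h/2$ for degenerate ones.

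\section{The Road to the Baryon Asymmetry}

With $z=M_1/T$, the abundance $n_1$ of $N_1$ and the Hermitian matrix $N$ of flavour asymmetries obey~\cite{BDJM,Granelli}
\begin{align}
n_1'&=-s,\qquad s\equiv\Gamma\,(n_1-n_{\rm eq}),\nonumber\\
N'&=s\,\epsilon-\frac w2\{aa^\dagger,N\}-\sum_\alpha\gamma_\alpha[I_\alpha,[I_\alpha,N]],\qquad N(0)=0.
\label{kinetic}
\end{align}
In the normalization of~\cite{BD08},
\begin{equation}
n_{\rm eq}=\tfrac12z^2{\cal K}_2(z),\qquad \Gamma=Kz\,\frac{{\cal K}_1(z)}{{\cal K}_2(z)},\qquad w=\tfrac14Kz^3{\cal K}_1(z),
\label{rates}
\end{equation}
where the ${\cal K}_j$ are modified Bessel functions and $K=\tilde m/m_*$. In the SM, $m_*=1.08$~meV and $\eta_B=0.0096\,N_{B-L}$, where $N_{B-L}$ is the final value of $\Tr N$.

We allow the decoherence rates $\gamma_\alpha(z)\ge0$ to be {\it arbitrary}, so that the one-, two- and three-flavour regimes and all transitions between them are covered. For any matrix $\epsilon$ of the form (\ref{eps}), we shall show that
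\begin{align}
|N_{B-L}|&\le\epsilon_++\epsilon_- &&\text{if } 0\le n_1(0)\le1,\label{B1}\\
|N_{B-L}|&\le\max(\epsilon_+,\epsilon_-) &&\text{if } n_1(0)=1,\label{B2}\\
|N_{B-L}|&\le(\epsilon_++\epsilon_-)\sqrt{\frac{49\pi}{48K}} &&\text{if } n_1(0)=1\text{ and }K\ge4.\label{B3}
\end{align}

\subsection{How Much Can Survive?}

Without its source, the equation for $N$ has the Lindblad form~\cite{Lindblad} with a loss term:
\[
N'=-\{A,N\}+2\sum_\alpha\gamma_\alpha I_\alpha NI_\alpha,\qquad A=\frac w2\,aa^\dagger+\sum_\alpha\gamma_\alpha I_\alpha .
\]
When its solution is expanded in powers of the last term, every contribution has the form $GNG^\dagger$, so positive matrices remain positive. Their traces cannot grow, since $(\Tr N)'=-w\,a^\dagger Na$. The final trace produced by a matrix $Z$ injected at time $z$ is therefore $\Tr(W(z)Z)$, for some $W(z)$ with $0\le W(z)\le1$. Consequently
\begin{equation}
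N_{B-L}=\int s(z)\,\epsilon_{W(z)}\,dz,\qquad -\epsilon_-\le\epsilon_{W(z)}\le\epsilon_+ .
\end{equation}

Because $n_{\rm eq}$ decreases, $n_1-n_{\rm eq}$ can cross zero only upwards. Thus $n_1$ may first rise, whilst it is below $n_{\rm eq}\le1$, and thereafter falls and stays positive. The positive and negative parts of $s$ each have an integral of magnitude at most 1, which proves (\ref{B1}). If $n_1(0)=1$ there is no negative part, which proves (\ref{B2}). Neither argument uses the particular forms of $\Gamma\ge0$ and $w\ge0$.

\subsection{What if the Washout Is Strong?}

Decoherence can only reduce $\Tr N^2$, because $\Tr(N[I_\alpha,[I_\alpha,N]])=\Tr([I_\alpha,N]^\dagger[I_\alpha,N])\ge0$. Also $|\Tr(N\epsilon)|=|\im(a^\dagger Nb')|\le|Na|\,|b'|$. Therefore
\begin{equation}
(\Tr N^2)'\le2|s|\,|b'|\,|Na|-2w|Na|^2\le\frac{s^2|b'|^2}{2w}.
\end{equation}
Define $\sigma=-n_{\rm eq}'=z^2{\cal K}_1/2$ and $\rho=n_1/n_{\rm eq}-1$, so that $w=Kz\sigma/2$ and $s=2w\rho$. Since $(\Tr N)^2\le3\,\Tr N^2$, we obtain
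\begin{equation}
N_{B-L}^2\le3\,|b'|^2J,\qquad J\equiv K\int_0^\infty z\sigma\rho^2\,dz .
\label{J}
\end{equation}

It remains to bound $J$. For $n_1(0)=1$ we have $\rho(0)=0$, $\rho\ge0$ and
\begin{equation}
\rho'=\frac\sigma{n_{\rm eq}}\,(1+\rho-Kz\rho).
\label{rho}
\end{equation}
The inequality $z{\cal K}_1\le1$ gives $n_{\rm eq}\ge1-z^2/4$. As $n_1\le1$, it follows that $\rho\le1/3$ for $z\le1$. For $z>1$ and $K\ge4$, the right-hand side of (\ref{rho}) is negative at $\rho=1/3$, so $\rho\le1/3$ everywhere.

Next, (\ref{rho}) implies $(n_{\rm eq}\rho^2)'=\sigma\rho(2+\rho)-2Kz\sigma\rho^2$, and $n_{\rm eq}\rho^2$ vanishes at both ends of the range. Integrating, and using the Cauchy--Schwarz inequality with $\int_0^\infty(\sigma/z)\,dz=\pi/4$, we find
\[
J=\int\sigma\rho\Big(1+\frac\rho2\Big)dz\le\frac76\int\sigma\rho\,dz\le\frac76\sqrt{\frac{\pi J}{4K}} .
\]
Hence $3J\le49\pi/(48K)$, and (\ref{B3}) follows from (\ref{J}).

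The constant in (\ref{B3}) is not claimed to be optimal, but the power of $K$ is, as the one-flavour dominance discussed in~\cite{BD06} shows. In the limit $\gamma_\alpha\to\infty$,
\[
N_{B-L}=\sum_\beta\epsilon_\beta\eta_\beta,\qquad \eta_\beta=\int_0^\infty s(z)\exp\Big(-P_\beta\int_z^\infty w\,dz'\Big)dz .
\]
Take Case B with the observed mixing. The unit vector $x$ with $P_e=0$ has $P_\mu,P_\tau\neq0$, and $q^Tx\ne0$ because $q$ is not parallel to $p$. Displace it, with a suitable phase, until $P_e=1/K$. Then $|\epsilon_e|$ is of order $K^{-1/2}$, and $\eta_e\ge e^{-3\pi/8}$ because $\int w\,dz=3\pi K/8$.

The other two efficiencies are ${\cal O}(1/K)$. Indeed, the range $z<1$ is exponentially suppressed, whilst the range $z\ge1$ contributes at most $2\sup_{z\ge1}\rho/P_\beta$, and integrating (\ref{rho}) from $z=1/2$ gives $\rho={\cal O}(1/K)$ there. Thus $|N_{B-L}|$ is indeed of order $K^{-1/2}$.

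\subsection{How Light Can $N_1$ Be?}

Now take the SM in the hierarchical limit, and define
\begin{equation}
\overline M\equiv\frac{16\pi v^2}{3\,m_{\rm atm}}\,\frac{\eta_B}{0.0096}\simeq6.4\times10^8~{\rm GeV}
\end{equation}
for $\eta_B=6.1\times10^{-10}$. This is the familiar unflavoured limit~\cite{DI,BD08}. In every flavour regime, we have the following.

$\bullet$ For any $n$ and any initial abundance up to the thermal one, $M_1\ge\overline M\,m_{\rm atm}/m_h$.

$\bullet$ For any $n$, a thermal initial abundance and $K\ge4$, $M_1\ge0.55\sqrt K\;\overline M\,m_{\rm atm}/m_h$.

$\bullet$ For $n=3$, a thermal initial abundance and any $m_l\le0.7$~eV, $M_1\ge\overline M$. This constant is the best possible over that range, which includes all masses allowed by tritium decay.

The first two statements follow from (\ref{tracenorm}), (\ref{B1}) and (\ref{B3}). For the third we need $|N_{B-L}|\le\kappa m_{\rm atm}$. For $m_l=0$ this is (\ref{B1}). For $0<m_l\le\frac43m_{\rm atm}$, (\ref{B2}) and (\ref{universal}) with $R\le m_h$ give
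\[
|N_{B-L}|/\kappa\le m_h-m_l/2\le m_{\rm atm}.
\]
For larger $m_l$ we have $K\ge m_l/m_*>4$, and (\ref{B3}) gives $(N_{B-L}/\kappa)^2\le3.21\,m_*m_h^2/m_l$. This increases with $m_l$, and at 0.7~eV it equals $2.44\times10^{-3}~{\rm eV}^2<m_{\rm atm}^2$. Finally, the limit is approached for $m_l=0$, $x_h^2=\pm i$ and $K\to0$, where there is no washout and $|N_{B-L}|\to\kappa m_{\rm atm}$.

For a vanishing initial abundance, numerical studies find higher limits, of order $10^9$~GeV~\cite{BD08,Granelli}. For that initial condition I have proved only the first statement.

\section{Finite Hierarchies and Charged Leptons}

We now return to the full expression (\ref{eps}). For every $W$ with $0\le W\le1$, the error made in using (\ref{S}) obeys
\begin{equation}
\big|\epsilon_W-\kappa\,\im(x^TSx)\big|\le{\cal R}\equiv\frac g{8\pi}\sum_{k\ge2}\frac{|h_k|^2}{r_k-1}\Big(\frac14+\frac{M_1}{M_k}\Big).
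\label{rem}
\end{equation}
The conditions of Section~5.1 do not involve the hierarchy, so $|\epsilon_W|\le\kappa C_W+{\cal R}$, and each of $\epsilon_\pm$ changes by at most ${\cal R}$.

To prove (\ref{rem}), we subtract (\ref{hier}) from (\ref{eps}) and write the difference as
\[
\frac{3g}{16\pi}\sum_{k\ge2}\left\{\frac{\xi(r_k)-1}{\sqrt{r_k}}\,\im\big[(a^\dagger Wh_k)(a^\dagger h_k)\big]
+\frac{2\,\im\big[(a^\dagger Wh_k)(h_k^\dagger a)\big]}{3(r_k-1)}\right\}.
\]
In both models $V(r)$ is an alternating series in $1/r$ with decreasing terms, which gives $1-1/(2r)\le V\le1$. By (\ref{xi}), $0\le\xi-1\le2/[3(r-1)]$. The first imaginary part is at most $|h_k|^2$ in magnitude.

For the second, put $h_k=ta+h_\perp$ with $a^\dagger h_\perp=0$, and let $\omega=a^\dagger Wa$. The imaginary part is then $\im(\bar t\,a^\dagger Wh_\perp)$. Since $|Wa-\omega a|^2=a^\dagger W^2a-\omega^2\le\omega(1-\omega)\le1/4$, its magnitude is at most $|t||h_\perp|/2\le|h_k|^2/4$. Adding the two terms gives (\ref{rem}).

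The coefficient $1/4$ cannot be reduced. It is attained for $M_3=M_2$, $h_3=ih_2$, $h_2\propto(1,i,0)$ and $a=(1,0,0)$, with $W$ the projector on $(1,1,0)$.

In the MSSM with universal soft terms at $M_{GUT}$, the couplings in ${\cal R}$ leave a trace in the slepton masses. In the leading-logarithmic approximation~\cite{Ellis,EHRS},
\[
\delta m^2_{\tilde L}=-\frac{3m_0^2+A_0^2}{8\pi^2}\,\bar H,\qquad H=\sum_kL_k\,h_kh_k^\dagger,\qquad L_k=\ln\frac{M_{GUT}}{M_k}>0 .
\]
Since $\sum_k|h_k|^2\le\Tr H/L_n$, we obtain
\begin{equation}
{\cal R}\le\frac{2\pi}{(r_2-1)L_n}\Big(\frac14+\frac{M_1}{M_2}\Big)\frac{|\Tr\delta m^2_{\tilde L}|}{3m_0^2+A_0^2}.
\label{slepton}
\end{equation}
Any asymmetry above the ceiling therefore requires a definite minimum shift in the slepton masses.

More can be said if the heavier singlets have a common mass, as for a Dirac pair. Up to a real multiple of $a$, (\ref{eps}) then becomes
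\[
b=\xi(r_2)\,\kappa\,{\cal M}\bar a+\frac{Ha}{4\pi(r_2-1)L_2}.
\]
The diagonal entry of $H$ drops out of $\im[\bar a_e(Ha)_e]$. Applying the Cauchy--Schwarz inequality to the others, with $\sqrt{P_e(1-P_e)}\le1/2$, we find
\begin{equation}
|\epsilon_e|\le\xi(r_2)\,\kappa\,\frac{m_\beta+m_{\beta\beta}}2+\frac{\sqrt{|H_{e\mu}|^2+|H_{e\tau}|^2}}{8\pi(r_2-1)L_2},
\label{lfv}
\end{equation}
and similarly for the other flavours. In the mass-insertion approximation, $|H_{e\mu}|^2$ and $|H_{e\tau}|^2$ are proportional to the rates for $\mu\to e\gamma$ and $\tau\to e\gamma$. Given the singlet and sparticle masses, (\ref{lfv}) thus involves four laboratory observables, and none of them requires a measurement of CP violation.

\section{Three Answers}

The questions of Section~2 can now be answered.
\begin{itemize}
\item {\it Q: How large do neutrino data allow the flavour asymmetries to be?}\\
A: For hierarchical singlets, exactly as large as (\ref{main}). The electron asymmetry never exceeds $\kappa(m_\beta+m_{\beta\beta})/2$. With three singlets and a massless neutrino, or with four or more singlets, the highest ceilings need no low-energy CP violation.
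\item {\it Q: How much baryon asymmetry can they yield?}\\
A: Within (\ref{kinetic}), at most $|N_{B-L}|=\kappa m_h$, whatever the decoherence rates. For a thermal initial abundance the bound falls like $K^{-1/2}$, and with three singlets flavour effects cannot bring $M_1$ below $6.4\times10^8$~GeV.
\item {\it Q: What would partial information about sleptons add?}\\
A: The trace of the slepton mass shift limits how far a finite hierarchy can raise the ceilings. If the heavier singlets are degenerate, the radiative lepton decay rates suffice.
\end{itemize}

\end{document}
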